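\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pa}{\mathsf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Survival of branching Brownian motion among Poissonian traps\\ beyond the exponential scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the annealed probability that no particle of a dyadic branching Brownian motion with rate $\beta$ hits a Poissonian trap by time $t$, and the process conditioned on this event. For a uniform field in $d\geq 2$, the probability is $e^{-\beta t}$ times the survival probability of one Brownian particle times $\exp[(\sqrt{\beta/2}+o(1))R_t]$, where $R_t\asymp t^{1/(d+2)}$ is the Donsker--Varadhan radius. The last factor comes from a final burst: the conditioned process stays a single particle until about time $t-R_t/\sqrt{2\beta}$, and then fills the clearing with stretched exponentially many particles. In $d=1$ we find exact asymptotics at every intensity. At the critical intensity the probability is asymptotic to $Ct^{7/4}e^{-\beta t}$, and the fraction of time spent branching has a Beta$(7/4,1)$ limit. We also settle the critical case of the radially decaying field of Engl\"ander and den Hollander in $d\geq2$.
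\end{abstract}

\noindent\textit{Keywords:} Branching Brownian motion, Poissonian traps, Wiener sausage, Local mass\\
\textit{MSC:} 60J80, 60K37, 60F10

\section{Introduction}

A branching Brownian motion (BBM) can avoid a random field of traps in two ways: it can suppress its branching, or it can rely on a large region being free of traps. The annealed survival problem asks how the two costs are balanced. It has been solved on the exponential scale. For a uniform field in $d\geq 2$, the answer on that scale is that the process does not branch.

In this paper we go to the scale on which the branching becomes visible. The surviving process does branch, and at time $t$ it has $\exp[(c+o(1))t^{1/(d+2)}]$ particles, with an explicit constant $c$. We determine the effect on the survival probability (Theorem~\ref{t1}), and the time, the place and the local mass of the burst (Theorem~\ref{t2}). We then treat the line, where the asymptotics can be found exactly (Theorem~\ref{t3}), and the critical radially decaying field (Theorem~\ref{t4}).

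\subsection{Formulation of the problem}

Let $Z$ be a strictly dyadic BBM in $\R^d$: particles move as independent standard Brownian motions, and each splits into two at rate $\beta>0$. Its law from one particle at $x$ is $P_x$, and $P=P_0$. We write $Z_t(B)$ for the number of particles in $B$ at time $t$, and $N_t=Z_t(\R^d)$. The time and the position of the first branching are $\sigma$ and $\xi$.

Let $\Pi$ be an independent Poisson process with mean measure $\Lambda$ and expectation $\EE$. Fix $a>0$, and let $K=\bigcup_{x\in\Pi}\bar B(x,a)$ be the trap field. A set is \emph{trap-free} if it is disjoint from $K$. Let $T$ be the first time that some particle hits $K$. We write $\Pa$ for the joint law of $\Pi$ and $Z$, and $\Pa_t=\Pa(\,\cdot\mid T>t)$. If $\cW_t$ is the \emph{branching Wiener sausage}, that is, the closed $a$-neighborhood of the range of $Z$ up to time $t$, then
\[
\Pa(T>t)=E\big[e^{-\Lambda(\cW_t)}\big].
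\]
Except where we discuss the radially decaying field, $\Lambda(\mathrm{d}x)=\nu\dd x$ with a constant $\nu>0$.

Let $|\Omega|$ be the volume of an open set $\Omega$, and $\lambda(\Omega)$ the principal Dirichlet eigenvalue of $-\frac12\Delta$ in it. For the unit ball these are $\omega_d$ and $\lambda_d$. For a ball $B$, let $\varphi_B\geq0$ be the $L^2$-normalized principal eigenfunction. The function $\rho\mapsto\nu\omega_d\rho^d+t\lambda_d\rho^{-2}$ has minimizer and minimum
\begin{equation}\label{RF}
R_t=\Big(\frac{2\lambda_d\,t}{d\nu\omega_d}\Big)^{1/(d+2)},\qquad F_t=\frac{d+2}{2}\,\nu\omega_dR_t^d .
\end{equation}
Let $S(t)$ be the annealed probability that a single Brownian particle avoids $K$ up to time $t$.

\begin{thma}[Wiener sausage asymptotics; \cite{DV}]
In every dimension, $\log S(t)\sim-F_t$ as $t\to\infty$.
\end{thma}

\begin{thmb}[Survival on the exponential scale; \cite{E00,EdH,OE}]
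Let $\nu_c=\sqrt{\beta/8}$. Then $t^{-1}\log\Pa(T>t)$ tends to $-2\nu\sqrt{2\beta}$ if $d=1$ and $\nu<\nu_c$, and to $-\beta$ otherwise. If $d\geq2$, or if $d=1$ and $\nu>\nu_c$, then $\Pa_t(\sigma>(1-\varepsilon)t)\to1$ for every $\varepsilon>0$.
\end{thmb}

\subsection{History}

The problem was introduced by Engl\"ander \cite{E00}. Engl\"ander and den Hollander \cite{EdH} considered intensities asymptotic to $\ell|x|^{1-d}$, which include the uniform field on the line. They showed that the exponential rate of decay is
\begin{equation}\label{var}
\min_{0\leq\eta\leq1,\ \zeta\geq0}\Big\{\beta\eta+\frac{\zeta^2}{2\eta}+\ell\int_{B(\zeta\mathbf e,\sqrt{2\beta}(1-\eta))}|x|^{1-d}\dd x\Big\},
\end{equation}
where $\mathbf e$ is a unit vector and $0/0=0$. They also found a critical value $\ell_{cr}$ at which the optimal strategy changes. General offspring laws were treated in \cite{O16,OCE}, and the last assertion of Theorem~B is due to \"Oz and Engl\"ander \cite{OE}. Starting from an estimate in \cite{OE}, \"Oz \cite{O18} found the lower large deviations of the local mass of BBM. To our knowledge, all earlier asymptotics for $\Pa(T>t)$ have an error $e^{o(t)}$.

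Without traps, the lower deviations of the maximum of a one-dimensional BBM were found by Derrida and Shi \cite{DS} and sharpened by Chen, He and Mallein \cite{CHM}. We borrow from this line of work the decomposition at the first branching.

A single particle conditioned to survive is confined to a ball of radius $(1+o(1))R_t$, whose rescaled center has density proportional to $\varphi_{B(0,1)}$; see Sznitman \cite{S91,S98}, Bolthausen \cite{Bo} and Povel \cite{Po}. For the random walk on $\mathbb Z^d$, Ding, Fukushima, Sun and Xu \cite{DFSX} and Berestycki and Cerf \cite{BC} proved Bolthausen's conjecture that a slightly smaller ball is completely covered, and hence contains no trap.

\subsection{Motivation}

Theorem~B leaves three basic questions open. In $d\geq2$ its rate does not depend on the traps, so where do the traps enter? It describes the population at time $(1-\varepsilon)t$, but how many particles are alive at time $t$? And what happens at the critical intensities, where different strategies have the same exponential cost?

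Our answers rest on the following observation. From the center of a trap-free ball of radius $r$, a BBM can branch freely for a time close to $r/\sqrt{2\beta}$. Compared with suppressing the branching, this gains a factor close to $\exp(\sqrt{\beta/2}\,r)$. So the branching model is essentially the single-particle model tilted by the radius of the largest trap-free ball.

In $d\geq2$ this gain is far smaller than the error in Theorem~A, so the two models must be compared directly. Moreover, one trap near the center of the clearing would halve the exponent of the gain. We therefore need a ball that is entirely empty. We give a self-contained proof of this in the continuum, based on a Lipschitz estimate for the principal eigenfunction.

\medskip
\noindent\textbf{Outline:} Section~\ref{s2} states the results, and Section~\ref{s3} collects the tools. Theorem~\ref{t1} is proved in Section~\ref{s4} from a description of the clearing, which is established in Section~\ref{s5}. Theorems~\ref{t2}, \ref{t3} and \ref{t4} are proved in Sections~\ref{s6}, \ref{s7} and \ref{s8}.

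\section{Results}\label{s2}

The letters $c,C$ denote positive constants that do not depend on $t$ and may change between occurrences. We put $\kappa=1/(50(d+2))$; this value is not optimized.

\begin{theorem}[Survival asymptotics in a uniform field]\label{t1}
Let $d\geq2$. As $t\to\infty$,
\[
\Pa(T>t)=e^{-\beta t}\,S(t)\,\exp\Big[\sqrt{\beta/2}\;R_t+O\big(R_t^{1-\kappa}\big)\Big].
\]
\end{theorem}

Since $\Pa(T>t,\,N_t=1)=e^{-\beta t}S(t)$, Theorem~\ref{t1} and Theorem~A give the following.

\begin{corollary}[Donsker--Varadhan theorem for the branching Wiener sausage]
Let $d\geq2$. Then
\[
\log E\big[e^{-\nu|\cW_t|}\big]=-\beta t-(1+o(1))F_t
\qquad\text{and}\qquad
\log\Pa_t(N_t=1)\sim-\sqrt{\beta/2}\;R_t .
\]
\end{corollary}

So complete suppression of the branching has the right exponential cost, but it is very unlikely given survival. The next theorem says what happens instead.

\begin{theorem}[The final burst]\label{t2}
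Let $d\geq2$. With $\Pa_t$-probability tending to one,
\begin{itemize}
\item[(i)] $\big|t-\sigma-R_t/\sqrt{2\beta}\big|\leq CR_t^{1-\kappa}$ and $\big|\dist(\xi,K)-R_t\big|\leq CR_t^{1-\kappa}$;
\item[(ii)] $\big|\log N_t-\sqrt{\beta/2}\,R_t\big|\leq CR_t^{1-\kappa}$, and all particles alive at time $t$ lie in $B(\xi,R_t+CR_t^{1-\kappa})$.
\end{itemize}
Moreover, under $\Pa_t$,
\begin{itemize}
\item[(iii)] for every fixed ball $B$ centered at the origin,
\[
\sup_{y\in\R^d}\Big|\frac{1}{R_t}\log\big(1+Z_t(B+\xi+R_ty)\big)-\sqrt{\beta/2}\,(1-|y|^2)_+\Big|\to0\quad\text{in probability};
\]
\item[(iv)] $\xi/R_t$ converges in law, and the limit has density proportional to $\varphi_{B(0,1)}$.
\end{itemize}
\end{theorem}

\begin{remark}
In terms of optimal strategies, the initial particle does not branch until about $R_t/\sqrt{2\beta}$ units of time remain. At that moment it is at the center of an empty ball of radius about $R_t$. It then branches almost freely, and its descendants reach the traps just as the time runs out.
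\end{remark}

On the line, the cost of a clearing and the gain from the burst are both linear in its length, and they compete.

\begin{theorem}[Exact asymptotics on the line]\label{t3}
Let $d=1$. There is a constant $C_*=C_*(\beta,\nu,a)\in(0,\infty)$ such that, as $t\to\infty$,
\[
\Pa(T>t)\sim C_*\times
\begin{cases}
t^{3\nu/\sqrt{2\beta}}\;e^{-2\nu\sqrt{2\beta}\,t}, & \nu<\nu_c,\\[2pt]
t^{7/4}\;e^{-\beta t}, & \nu=\nu_c,\\[2pt]
t^{5/12}\exp\big[-\beta t-\frac32\big(\pi(\nu-\nu_c)\big)^{2/3}t^{1/3}\big], & \nu>\nu_c.
\end{cases}
\]
Under $\Pa_t$, the variables $\log N_t-\beta(t-\sigma)$ are tight in all three cases, and:
\begin{itemize}
\item[(i)] if $\nu<\nu_c$, then $\sigma$ is tight;
\item[(ii)] if $\nu=\nu_c$, then $\Pa_t(t-\sigma\leq ut)\to u^{7/4}$ for $0\leq u\leq1$;
\item[(iii)] if $\nu>\nu_c$ and $r_t=\big(\pi^2t/(8(\nu-\nu_c))\big)^{1/3}$, then $\big(\sqrt{2\beta}\,(t-\sigma)-r_t\big)/\sqrt{r_t}$ converges in law to a centered Gaussian variable with variance $1/(6(\nu-\nu_c))$.
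\end{itemize}
\end{theorem}

\begin{remark}
At $\nu=\nu_c$, the growth rate $t^{-1}\log N_t$ remains random in the limit. Above $\nu_c$, the second-order term is that of Theorem~A with $\nu$ replaced by $\nu-\nu_c$.
\end{remark}

Finally, let $d\geq2$ and $\Lambda(\mathrm dx)=\ell|x|^{1-d}\dd x$. Define
\[
g(u)=d\omega_d\,u-\int_{B(\mathbf e,u)}|x|^{1-d}\dd x,\qquad u\geq0 .
\]
We check in Section~\ref{s8} that $g$ attains its maximum $g_*>0$ at a unique point $u_*\in(0,1)$, and that $\ell_{cr}$ is the positive root of $d\omega_d\sqrt{2\beta}\,\ell+\frac12g_*^2\ell^2=\beta$. At $\ell=\ell_{cr}$, problem \eqref{var} has two minimizers, namely $(0,0)$ and
\[
\eta_*=\frac{\sqrt{2\beta}}{\sqrt{2\beta}+\ell g_*u_*},\qquad \zeta_*=\ell g_*\eta_* .
\]
The process chooses the second.

\begin{theorem}[The critical radially decaying field]\label{t4}
Let $d\geq2$, $\Lambda(\mathrm dx)=\ell_{cr}|x|^{1-d}\dd x$ and $\gamma=d\omega_d\ell_{cr}/\sqrt{2\beta}$. Then
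\[
\Pa(T>t)=t^{\,\gamma(d+2)/2+d/2+o(1)}\,e^{-2\beta\gamma t},
\]
and $(\sigma/t,|\xi|/t)\to(\eta_*,\zeta_*)$ in $\Pa_t$-probability.
\end{theorem}

Theorem~\ref{t4} also holds for every mean measure that differs from this one by a finite signed measure, since $e^{-\Lambda(\cW_t)}$ then changes by a bounded factor.

\section{Preparations}\label{s3}

Multiplying space by $\sqrt{2\beta}$ and time by $2\beta$ turns $Z$ into a BBM with rate $1/2$. It multiplies $a$ and $R_t$ by $\sqrt{2\beta}$, and it divides $\nu$ by $(2\beta)^{d/2}$ and $\ell$ by $\sqrt{2\beta}$. The four theorems are invariant under this change, so \emph{from now on $\beta=1/2$}. Estimates involving $t$ are meant for large $t$. Put
\[
b=\frac{d+2}{2},\qquad m(s)=s-b\log s,\qquad s_\rho=\rho+b\log(1+\rho).
\]
Let $X_i(s)$, $i\leq N_s$, be the positions of the particles. As $N_s$ is geometric,
\begin{equation}\label{yule}
E[N_s]=e^{s/2},\qquad P(N_s\leq n)\leq ne^{-s/2},\qquad E[2^{-N_s}]\leq e^{-s/2}.
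\end{equation}
For each unit vector $\mathbf e$, the sum $\sum_ie^{\mathbf e\cdot X_i(s)-s}$ is a martingale with mean one. There is a set of at most $C(1+\rho)^d$ unit vectors such that each $x$ with $|x|=\rho$ satisfies $\mathbf e\cdot x\geq\rho-1$ for one of them. Doob's inequality gives
\begin{equation}\label{exit}
P\big(\text{some particle leaves $B(0,\rho)$ by time $s$}\big)\leq C(1+\rho)^de^{s-\rho}.
\end{equation}

We use four known results. The first two are theorems on the Fisher--KPP equation $\partial_su=\frac12\Delta u+\frac12u(1-u)$, stated through McKean's representation.

\begin{proposition}[Location of the front; \cite{G}, see also \cite{Br,RRR}]\label{pG}
For each $\delta>0$ there is $y>0$ such that, for large $s$, the probability $P(Z_s(B(x,a))>0)$ is at least $1-\delta$ when $|x|\leq m(s)-y$, and at most $\delta$ when $|x|\geq m(s)+y$.
\end{proposition}

\begin{proposition}[Convergence to the traveling wave; \cite{Br}]\label{pB}
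Let $d=1$. There is a continuous function $\Phi_0$, strictly decreasing from $1$ to $0$, with $\Phi_0(x)=O(xe^{-x})$ as $x\to\infty$ and with the following property. Let $f:\R\to[0,1]$ be nonincreasing, equal to $1$ on $(-\infty,0]$, and $O(e^{-2x})$ as $x\to\infty$. Then there is $c_f\in\R$ such that, for every $x$,
\[
1-E\prod_{i\leq N_s}\big[1-f\big(m(s)+x-X_i(s)\big)\big]\to\Phi_0(x-c_f)\qquad\text{as }s\to\infty.
\]
\end{proposition}

\begin{proposition}[Lower tail of the local mass; \cite{O18}]\label{pO}
Let $B$ be a ball centered at the origin, $0\leq\theta<1$ and $0\leq\alpha<1-\theta^2$. Then $P(Z_s(B+\theta s\mathbf e)<e^{\alpha s/2})\leq e^{-cs}$ for large $s$.
\end{proposition}

\begin{proposition}[Quantitative Faber--Krahn inequality; \cite{BDV}]\label{pFK}
There is $c_d>0$ such that for each open $\Omega\subset\R^d$ with $|\Omega|=\omega_d\rho^d\in(0,\infty)$ there is $z\in\R^d$ with
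\[
\lambda(\Omega)\geq\lambda_d\rho^{-2}\Big[1+c_d\big(|\Omega\,\triangle\,B(z,\rho)|/|\Omega|\big)^2\Big].
\]
\end{proposition}

Let $K$ be a fixed, locally finite union of closed balls of radius $a$. Put $w(s,x)=P_x(T>s)$, and let $p_u(x,y)$ be the transition density of Brownian motion killed on $K$. The branching property at time $\sigma$ gives, for $0<s<t$,
\begin{equation}\label{first}
P_x(T>t,\ t-\sigma\in\mathrm ds,\ \xi\in\mathrm dy)=\tfrac12e^{-t/2}\,p_{t-s}(x,y)\,e^{s/2}w(s,y)^2\dd s\dd y,
\end{equation}
while $P_x(T>t,\,\sigma>t)=e^{-t/2}\int p_t(x,y)\dd y$. It also gives the following fact.
\begin{itemize}
\item[$(*)$] Given $K$, $\sigma<t$, $\xi$ and $\{T>t\}$, the process after time $\sigma$ consists of two independent BBMs started at $\xi$, conditioned on an event of probability $w(t-\sigma,\xi)^2$.
\end{itemize}

\begin{lemma}[Avoidance estimates]\label{l1}
Let $s\geq0$. The constants below do not depend on $K$.
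\begin{itemize}
\item[(i)] If every point of $\R^d$ is within distance $r$ of $K$, then $w(s,x)\leq Ce^{-(s-s_r)/2}$ for all $x$.
\item[(ii)] If $\dist(x,K)\leq\rho$, then $w(s,x)\leq Ce^{-(s-s_\rho)/(2d+10)}$.
\end{itemize}
\end{lemma}

\begin{proof}
As $C_0\to\infty$, we have $m(s_\rho+C_0)-\rho\to\infty$ uniformly in $\rho\geq0$. By Proposition~\ref{pG}, we can therefore fix $C_0$ such that $w(s_\rho+C_0,x)\leq1/2$ whenever $\dist(x,K)\leq\rho$.

In case (i), the branching property at time $u\geq0$ gives $w(s_r+C_0+u,x)\leq E[2^{-N_u}]\leq e^{-u/2}$.

In case (ii), we may assume that $s=s_\rho+C_0+(d+5)u$ with $u\geq0$. Then $s-u\geq s_{\rho+2u}+C_0$. So the descendants of each particle that is in $B(x,2u)$ at time $u$ hit $K$ by time $s$ with probability at least $1/2$. By \eqref{yule} and \eqref{exit}, $w(s,x)\leq e^{-u/2}+C(1+u)^de^{-u}$.
\end{proof}

\begin{lemma}[Profile of a free BBM]\label{l2}
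Let $B$ be a ball centered at the origin, and let $\delta>0$. For large $s$, with probability at least $1-e^{-cs}$,
\[
\sup_{y\in\R^d}\big|s^{-1}\log\big(1+Z_s(B+sy)\big)-\tfrac12(1-|y|^2)_+\big|\leq\delta .
\]
\end{lemma}

\begin{proof}
By \eqref{exit}, we may assume that all particles are in $B(0,2s)$. A unit lattice cube with center $x\in B(0,3s)$ has expected mass at most $Ce^{s/2-|x|^2/(2s)}$. Markov's inequality and a union bound over these $O(s^d)$ cubes give the upper estimate.

For the lower estimate, let $B'=\frac12B$. The distances of the particles from a point $x$ form a branching Bessel process started at $|x|$. Coalescing coupling along each branch shows that $Z_s(B'+x)$ is stochastically nonincreasing in $|x|$. Hence the bound of Proposition~\ref{pO} holds for $B'+x$ uniformly over $|x|\leq\theta s$. Apply it to the multiples $\theta$ of $\delta/4$ in $[0,1)$, with $\alpha=(1-\theta^2-\delta/2)_+$. Then take a union bound over the $O(s^d)$ points $x\in B(0,s)$ of a lattice so fine that every translate of $B$ contains a lattice translate of $B'$. This covers $|y|<1-\delta$, and for other $y$ the lower estimate is trivial.
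\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{s4}

In Sections~\ref{s4}--\ref{s6} we have $d\geq2$, and we write $R=R_t$, $F=F_t$ and $J=R^{1-\kappa}$. Note that $t\asymp R^{d+2}$ and $F\asymp R^d$.

\subsection{Reduction to a torus}

Let $L\in[t^2,2t^2]$; a divisibility condition on $L$ is imposed in Section~\ref{s5}. Replace $\Pi$ by the periodic extension of its restriction to $[-L/2,L/2)^d$. This leaves $K$ unchanged in $B(0,t^2/3)$. By \eqref{exit}, the BBM leaves $B(0,t^2/4)$ by time $t$ with probability at most $e^{-t^2/5}$. This is negligible, because $\Pa(T>t)\geq e^{-t/2}S(t)\geq e^{-t}$. It therefore suffices to prove Theorems~\ref{t1} and \ref{t2} on the torus $\T=\R^d/L\mathbb Z^d$, and we keep the notation $\Pa$, $\Pa_t$, $S(t)$ there. By translation invariance, we may start the process from a uniform point $x_0$ of $\T$. Theorem~\ref{t2}(iv) then concerns $\xi-x_0$.

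Let $D=\T\setminus K$. Let $\lambda\leq\lambda^{(2)}$ be its first two Dirichlet eigenvalues, with $\lambda=\infty$ if $D$ is empty. Let $\varphi\geq0$ be a normalized principal eigenfunction, extended by zero. It is continuous, because $D$ satisfies an exterior ball condition. Put
\[
r=t\wedge\sup_{x}\dist(x,K),\qquad \bar\lambda=\lambda\wedge\tfrac14,\qquad Y=\EE\big[e^{-t\lambda}\big].
\]

\begin{lemma}[The clearing]\label{l3}
There are events $A'\subset A$, determined by the traps, with the following properties. All estimates are uniform over the configurations in these events.
\begin{itemize}
\item[(a)] $\EE[e^{-t\bar\lambda+r};A^c]\leq Y/4$ and $\EE[e^{-t\lambda};A']\geq Y/2$.
\item[(b)] On $A$ we have $\lambda\leq CR^{-2}$, $\lambda^{(2)}-\lambda\geq cR^{-2}$ and $s_r\leq R+J$. Also, there is a ball $B=B(z,R)$ such that
\[
\|\varphi-\varphi_B\|_2\leq CR^{-1/80},\qquad\|\varphi-\varphi_B\|_1=o(R^{d/2}),
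\]
and $|B'\setminus B|=o(R^d)$ for every trap-free ball $B'$.
\item[(c)] On $A'$, the ball $B(z,R-J)$ is trap-free.
\end{itemize}
\end{lemma}

The lemma is proved in Section~\ref{s5}. We record two consequences. First, on $A$,
\begin{equation}\label{philow}
\varphi(y)\geq cR^{-d/2}\quad\text{whenever $B(y,R/2)$ is trap-free.}
\end{equation}
Indeed, $\varphi$ is superharmonic in this ball, so $\varphi(y)$ is at least its average there. By (b), all but a vanishing fraction of the ball lies in $B$. Hence the average of $\varphi_B$ over it is at least $cR^{-d/2}$, and by the $L^2$ estimate so is that of $\varphi$.

Second, the spectral theorem gives
\begin{equation}\label{spec}
e^{-\lambda u}\Big(\int_G\varphi\Big)^2\leq\int_G\int_Gp_u(x,y)\dd x\dd y\leq|G|\,e^{-\lambda u}
\end{equation}
for Borel sets $G\subset\T$. Taking $G=\T$ and using (a) and (b), we get $t^{-C}Y\leq S(t)\leq Y$. It remains to compare $\Pa(T>t)$ with $Y$.

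\subsection{Proof of the lower bound}

Fix a configuration in $A'$, and let $y\in B(z,1)$ and $s\in[R-2J-1,R-2J]$. By Lemma~\ref{l3}(c) and \eqref{exit}, $w(s,y)\geq1/2$. Integrate \eqref{first} over these $s$ and $y$ and over starting points in $B(z,1)$. By \eqref{philow} and \eqref{spec} with $G=B(z,1)$,
\[
e^{t/2}\,\Pa(T>t\mid\Pi)\geq c\,|\T|^{-1}R^{-d}\,e^{-t\lambda}\,e^{R/2-J}.
\]
Taking the expectation over $A'$ gives
\begin{equation}\label{lower}
e^{t/2}\,\Pa(T>t)\geq Ye^{R/2-2J}.
\end{equation}

\subsection{Proof of the upper bound}

Lemma~\ref{l1}(i) and the bound $w\leq1$ give, for $s\leq t$,
\[
e^{s/2}w(s,y)^2\leq Ce^{s_r/2-|s-s_r|/2}.
\]
(If $r=t$, then $s\leq s_r$ and only $w\leq1$ is used.) By \eqref{first} and \eqref{spec},
\begin{equation}\label{upper}
e^{t/2}\,\Pa(T>t\mid\Pi)\leq e^{-t\lambda}+C\int_0^te^{-\bar\lambda(t-s)+s_r/2-|s-s_r|/2}\dd s\leq Ce^{-t\bar\lambda+(1/2+\bar\lambda)s_r}.
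\end{equation}
On $A$, the right-hand side is at most $Ce^{-t\lambda}e^{(R+J)/2}$. On $A^c$ we use $\frac34s_r\leq r+C$, so that this event contributes at most $CY$ to the expectation. Thus $e^{t/2}\Pa(T>t)\leq CYe^{(R+J)/2}$. Together with \eqref{lower} and $t^{-C}Y\leq S(t)\leq Y$, this proves Theorem~\ref{t1}.\qed

\section{Analysis of the clearing}\label{s5}

We now prove Lemma~\ref{l3}. The coarse graining is a simple relative of Sznitman's enlargement of obstacles \cite{S98}, and applying the Faber--Krahn inequality to a level set of the eigenfunction follows Ding and Xu \cite{DX}. Comparing configurations by deleting traps is used in \cite{DFSX}. The idea of upgrading an integral estimate to a pointwise one appears, for local times, in \cite{BC}. We write $\cE(f)=\frac12\int|\nabla f|^2$ and $\varepsilon=R^{-1/5}$.

\subsection{Coarse graining}

Divide $\T$ into cubic \emph{cells} of diameter $a$. Group them into cubic \emph{blocks} of side between $R^{1/4}$ and $2R^{1/4}$, choosing $L$ to be a multiple of this side. Let $V$ be the volume of a block. Call a block \emph{sparse} if the fraction of its cells that contain a point of $\Pi$ is less than $R^{-1/4}$. Let $U$ be the union of the sparse blocks. If $B(y,\rho)$ is trap-free and $\rho\leq t$, then
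\begin{equation}\label{inU}
B\big(y,\rho-2\sqrt d\,R^{1/4}\big)\subset U .
\end{equation}

A cell that contains a point of $\Pi$ lies in $K$. So if $f\in H^1_0(D)$ has mean $\bar f$ on a block $Q$ that is not sparse, then Poincar\'e's inequality gives
\[
R^{-1/4}V\bar f^{\,2}\leq\int_Q(f-\bar f)^2\leq CR^{1/2}\int_Q|\nabla f|^2.
\]
Summing over these blocks,
\begin{equation}\label{poin}
\int_{U^c}f^2\leq CR^{3/4}\,\cE(f),\qquad f\in H^1_0(D).
\end{equation}

By a union bound over the set of occupied cells, a block is sparse with probability at most $\exp[-\nu V+CVR^{-1/4}\log R]\leq e^{-\nu(1-\varepsilon/2)V}$. The blocks are independent and $\varepsilon V\geq R^{3/10}$, so
\begin{equation}\label{mom}
\EE\big[e^{\nu(1-\varepsilon)|U|}\big]\leq\big(1+e^{-\nu\varepsilon V/2}\big)^{|\T|}\leq2 .
\end{equation}
Define
\[
H=t\bar\lambda+\nu(1-\varepsilon)|U|,\qquad A=\{H\leq F+\varepsilon R^d\}.
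\]
On $A^c$, \eqref{inU} gives $r\leq CH^{1/d}$, and hence $-H+r\leq-F-\varepsilon R^d+CR$. On the other hand, emptying $B(0,R+a)$ shows that $Y\geq\exp[-F-CR^{d-1}]$. By \eqref{mom},
\[
\EE\big[e^{-t\bar\lambda+r};A^c\big]\leq2Y\exp\big[-\varepsilon R^d+CR+CR^{d-1}\big]\leq Y/4,
\]
where we used $d\geq2$. This is the first half of (a).

\subsection{The shape of the clearing}

Fix a configuration in $A$. Then $\lambda=\bar\lambda\leq CR^{-2}$ and $|U|\leq CR^d$.

\smallskip
\noindent\underline{Step 1}: \emph{$U$ is close to a ball.} By averaging over translations, there is a fundamental cube of $\T$ such that $\varphi^2$ has mass at most $2d/L$ within distance $1$ of its boundary. Let $\tilde\varphi$ be $\varphi$ multiplied by the minimum of $1$ and the distance to this boundary. We regard $\tilde\varphi$ as a function on $\R^d$ that vanishes outside the cube. Then $\|\varphi-\tilde\varphi\|_2\leq C/t$ and $t\cE(\tilde\varphi)\leq t\lambda+C$.

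Let $\eta=\varepsilon R^{-d/2}$ and $\Omega=\{\tilde\varphi>\eta\}$. By \eqref{poin}, $\int_{U^c}\varphi^2\leq CR^{-5/4}\leq\varepsilon^3$. Therefore
\[
|\Omega\setminus U|\leq\varepsilon^3/\eta^2=\varepsilon R^d,\qquad\|\tilde\varphi\wedge\eta\|_2^2\leq\eta^2|U|+\varepsilon^3\leq C\varepsilon^2 .
\]
The test function $(\tilde\varphi-\eta)_+\in H^1_0(\Omega)$ has norm at least $1-C\varepsilon$, so $t\lambda(\Omega)\leq t\lambda+C\varepsilon R^d$. With the Faber--Krahn inequality and the definition of $A$, this gives
\begin{equation}\label{chain}
F\leq t\lambda(\Omega)+\nu|\Omega|\leq t\lambda+\nu|\Omega|+C\varepsilon R^d,\qquad t\lambda+\nu|U|\leq F+C\varepsilon R^d .
\end{equation}
It follows that $|U|\leq|\Omega|+C\varepsilon R^d$, so $|U\triangle\Omega|\leq C\varepsilon R^d$. It also follows that $t\lambda(\Omega)+\nu|\Omega|\leq F+C\varepsilon R^d$.

Write $|\Omega|=\omega_d\rho^d$. The minimum in \eqref{RF} is nondegenerate, so Proposition~\ref{pFK} gives $|\rho-R|\leq C\sqrt\varepsilon R$, and $|\Omega\triangle B(z,\rho)|\leq C\sqrt\varepsilon R^d$ for some $z$. Put $B=B(z,R)$, viewed in $\T$, and $h=\varepsilon^{1/8}=R^{-1/40}$. Using \eqref{chain} once more, we obtain
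\begin{equation}\label{shape}
|U\triangle B|\leq Ch^4R^d,\qquad\lambda\leq(1+Ch^4)\lambda(B).
\end{equation}
By \eqref{inU}, $r\leq R+Ch^4R$, and so $s_r\leq R+J$. Likewise, $|B'\setminus B|=o(R^d)$ for every trap-free ball $B'$.

\smallskip
\noindent\underline{Step 2}: \emph{The spectral gap and the $L^2$ estimate.} A normalized eigenfunction of $D$ with eigenvalue at most $CR^{-2}$ is bounded by $CR^{-d/2}$; to see this, apply the killed semigroup at time $R^2$ and the Cauchy--Schwarz inequality. Let $f$ be a normalized combination of at most two orthonormal eigenfunctions of this kind. By \eqref{poin} and \eqref{shape},
\[
\int_{B^c}f^2\leq CR^{-5/4}+CR^{-d}|U\setminus B|\leq Ch^4 .
\]
Let $0\leq\chi\leq1$ be equal to $1$ on $B$ and to $0$ outside $B^+=B(z,(1+h)R)$, with $|\nabla\chi|\leq1/(hR)$. Then $\chi f\in H^1_0(B^+)$, and
\begin{equation}\label{cut}
\|f-\chi f\|_2\leq Ch^2,\qquad\cE(\chi f)\leq\cE(f)+ChR^{-2}.
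\end{equation}
If $\lambda^{(2)}$ is smaller than the second eigenvalue of $B^+$, then \eqref{cut} and the min-max principle show that it is smaller by at most $ChR^{-2}$. In view of \eqref{shape}, we get $\lambda^{(2)}-\lambda\geq cR^{-2}$ in either case.

For $f=\varphi$, \eqref{shape} and \eqref{cut} give $\cE(\chi\varphi)\leq\lambda(B^+)\|\chi\varphi\|_2^2+ChR^{-2}$. By the spectral gap of $B^+$, the component of $\chi\varphi$ orthogonal to $\varphi_{B^+}$ has norm at most $C\sqrt h$. Since $\chi\varphi\geq0$ and $\|\varphi_{B^+}-\varphi_B\|_2\leq Ch$, we conclude that $\|\varphi-\varphi_B\|_2\leq C\sqrt h=CR^{-1/80}$.

\smallskip
\noindent\underline{Step 3}: \emph{The $L^1$ estimate.} Let $p=1+1/\log t$ and $\theta>0$. Testing the eigenvalue equation against $(\varphi+\theta)^{p-1}-\theta^{p-1}$ gives
\[
\cE\big((\varphi+\theta)^{p/2}-\theta^{p/2}\big)\leq\frac{\lambda}{p-1}\int\varphi^p .
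\]
Apply \eqref{poin} and let $\theta\downarrow0$. We get $\int_{U^c}\varphi^p\leq CR^{-5/4}\log t\int\varphi^p$, and so $\|\varphi\|_{L^p(U^c)}\leq R^{-1}\|\varphi\|_{L^p(U)}$. Since $|\T|^{1-1/p}\leq C$, H\"older's inequality gives
\[
\|\varphi\|_{L^1(U^c)}\leq CR^{-1}|U|^{1/p-1/2}\leq CR^{d/2-1}.
\]
On $U\cup B$ we use Step 2 and the Cauchy--Schwarz inequality. Thus $\|\varphi-\varphi_B\|_1=o(R^{d/2})$, and (b) is proved.

\subsection{The clearing is empty}

Choose at most $C|\T|$ points $y_j$ such that the balls $B(y_j,1)$ cover $\T$. Let $\lambda_{[j]}$ be the principal eigenvalue after the points of $\Pi$ in $B(y_j,2a+3)$ are deleted. The configuration after the deletion has the law of $\Pi$ conditioned on this ball being empty, an event of fixed positive probability. So $\EE[e^{-t\lambda_{[j]}}]\leq CY$, and
\[
\EE\big[e^{-t\lambda};\ t\lambda>t\lambda_{[j]}+(\log t)^2\big]\leq CYe^{-(\log t)^2}.
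\]
Let $A'$ be the part of $A$ on which $t(\lambda-\lambda_{[j]})\leq(\log t)^2$ for all $j$. A union bound gives the second half of (a). To prove (c), fix a configuration in $A'$.

\smallskip
\noindent\underline{Step 1}: \emph{$\varphi$ is small near every trap.} We claim that
\begin{equation}\label{near}
\varphi(y)\leq Ct^{-1/2}\log t\qquad\text{if }\dist(y,K)\leq1 .
\end{equation}
Let $x\in\Pi$ and $B_x=B(x,a+2)$, and choose $j$ with $|x-y_j|<1$. The $j$th deletion makes $B_x$ trap-free. Consider the quadratic form $q(f)=\cE(f)-\lambda\|f\|_2^2$ and its bilinear form $q(\cdot,\cdot)$. Since $\lambda\leq CR^{-2}$, it is coercive on $H^1_0(B_x)$, uniformly in $t$. Hence there is $\psi\in H^1_0(B_x)$ such that $f=\varphi+\psi$ satisfies $q(f,\cdot)=0$ on $H^1_0(B_x)$. In other words, $(\frac12\Delta+\lambda)f=0$ in $B_x$.

The killed semigroup is dominated by the free one, so $(\frac12\Delta+\lambda)\varphi\geq0$ weakly on $\T$. If $\psi_-$ is the negative part of $\psi$, then $q(\psi_-)=q(\varphi,\psi_-)\leq0$. Thus $\psi\geq0$ and $f\geq\varphi$.

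Next, $0=q(\varphi)=q(f)+q(\psi)$, and $f$ is an admissible test function after the deletion. Therefore
\[
c\|\psi\|_2^2\leq q(\psi)=-q(f)\leq(\lambda-\lambda_{[j]})\|f\|_2^2\leq\frac{(\log t)^2}{t}\,(1+\|\psi\|_2)^2,
\]
so that $\|\psi\|_2\leq Ct^{-1/2}\log t$. On $B(x,a)$ we have $\varphi=0$ and $f=\psi$. By Harnack's inequality,
\[
\sup_{\bar B(x,a+1)}\varphi\leq\sup_{\bar B(x,a+1)}f\leq C\inf_{B(x,a)}\psi\leq C\|\psi\|_2 .
\]
This proves \eqref{near}.

\smallskip
\noindent\underline{Step 2}: \emph{A Lipschitz estimate.} Let $\alpha=R^{-2}$ and $G=(\alpha+\lambda)(\alpha-\frac12\Delta)^{-1}\varphi$, where the resolvent is that of the whole torus. From $\|\nabla e^{u\Delta/2}\varphi\|_\infty\leq Cu^{-1/2}\|\varphi\|_\infty$ we get
\[
\|\nabla G\|_\infty\leq CR^{-1-d/2}\leq Ct^{-1/2}.
\]
The function $f=\varphi-G$ is continuous on $\T$ and satisfies $\frac12\Delta f=\alpha f$ in $D$. For $|y|\leq1$, the difference $f(\cdot+y)-f$ satisfies the same equation in $D\cap(D-y)$. If $x$ is outside this set, then $x$ and $x+y$ are both within distance $1$ of $K$. So $|f(x+y)-f(x)|\leq Ct^{-1/2}\log t$ there, by \eqref{near}. Since $\alpha>0$, the maximum principle extends this bound to all $x\in\T$. Adding $G$ back and summing unit steps from a nearest point of $K$, we obtain
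\begin{equation}\label{lip}
\varphi(x)\leq CR^{-1-d/2}(\log t)\,\big(1+\dist(x,K)\big),\qquad x\in\T .
\end{equation}

\smallskip
\noindent\underline{Step 3}: \emph{Conclusion.} Suppose that there is a point $x\in K\cap B(z,R-J)$. On $B(x,J/(\log t)^2)$ we have $\varphi_B\geq cR^{-d/2-\kappa}$, while $\varphi\leq CR^{-d/2-\kappa}/\log t$ by \eqref{lip}. Hence
\[
\|\varphi-\varphi_B\|_2^2\geq cR^{-(d+2)\kappa}(\log t)^{-2d}=cR^{-1/50}(\log t)^{-2d}.
\]
This contradicts the bound $CR^{-1/40}$ from (b). The proof of Lemma~\ref{l3} is complete.\qed

\section{Proof of Theorem~\ref{t2}}\label{s6}

We continue on the torus. The events $A^c$ and $\{\sigma>t\}$ contribute at most $CY$ to $e^{t/2}\Pa(T>t)$. By \eqref{lower}, their $\Pa_t$-probabilities tend to zero.

Let $\mathcal G$ be a measurable set of triples $(\Pi,s,y)$. By \eqref{first}, \eqref{spec} and \eqref{lower},
\begin{equation}\label{master}
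\Pa_t\big(A,\ \sigma<t,\ (\Pi,t-\sigma,\xi)\in\mathcal G\big)\leq e^{-R/2+2J}\,\sup_{\Pi\in A}\int_0^te^{(\lambda+1/2)s}\sup_{y:\,(\Pi,s,y)\in\mathcal G}w(s,y)^2\dd s,
\end{equation}
where an empty supremum is zero. On $A$, Lemma~\ref{l1}(i) and Lemma~\ref{l3}(b) bound the integrand by $C\exp[(R+J)/2-|s-R-J|/4]$. So for $\mathcal G=\{|s-R|>13J\}$, the right-hand side of \eqref{master} is at most $Ce^{-J/2}$. For $\mathcal G=\{|s-R|\leq13J,\ w(s,y)<e^{-5J}\}$, it is at most $CJe^{-3J/2}$. Hence, with $\Pa_t$-probability tending to one,
\begin{equation}\label{good}
A\text{ holds},\qquad|t-\sigma-R|\leq13J,\qquad w(t-\sigma,\xi)\geq e^{-5J}.
\end{equation}
We work on this event.

\smallskip
\noindent\textbf{Proof of (i).} The first assertion is part of \eqref{good}. Let $\rho=\dist(\xi,K)$. Then $\rho\leq r\leq R+J$. Lemma~\ref{l1}(ii) and \eqref{good} give $t-\sigma-s_\rho\leq CJ$, and so $\rho\geq R-CJ$.

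\smallskip
\noindent\textbf{Proof of (ii) and (iii).} By $(*)$ and \eqref{good}, any event of probability $o(e^{-10J})$ for two free BBMs run for time $s=t-\sigma$ is negligible. By \eqref{yule}, the logarithm of their total mass differs from $s/2$ by more than $11J$ with probability at most $3e^{-11J}$. By \eqref{exit}, they leave $B(\xi,s+11J)$ with probability $O(R^de^{-11J})$. This proves (ii). Since $J=o(R)$ and $s/R\to1$, Lemma~\ref{l2} gives (iii) in the same way.

\smallskip
\noindent\textbf{Proof of (iv).} By \eqref{first}, given $\Pi$, $\sigma$ and $\xi$, the starting point $x_0$ has density proportional to $p_\sigma(\cdot,\xi)$. Since $\sigma\geq t/2$, the eigenfunction expansion and the spectral gap give
\[
\big|p_\sigma(x,\xi)-e^{-\lambda\sigma}\varphi(x)\varphi(\xi)\big|\leq Ce^{-\lambda^{(2)}(\sigma-1)}\leq Ce^{-\lambda\sigma}e^{-cR^d}.
\]
By (i) and \eqref{philow}, $\varphi(\xi)\geq cR^{-d/2}$. As $|\T|\leq t^C$, the density of $x_0$ is within $o(1)$ of $\varphi/\|\varphi\|_1$ in $L^1$. By Lemma~\ref{l3}(b), it is also within $o(1)$ of $\varphi_B/\|\varphi_B\|_1$. Finally, the trap-free ball $B(\xi,R-CJ)$ lies in $B(z,R)$ up to volume $o(R^d)$, so $|\xi-z|=o(R)$. Since $\varphi_{B(0,1)}$ is symmetric, $(\xi-x_0)/R$ has the stated limit.\qed

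\section{Proof of Theorem~\ref{t3}}\label{s7}

Now $d=1$, $b=3/2$ and $\nu_c=1/4$. Let $w_r(s,x)$ be the probability that a BBM started at $x$ stays in $(-r,r)$ up to time $s$. We set it to zero if $s<0$. Let $r$ be the half-length of the trap-free interval that contains the origin, and let $x$ be the position of the origin relative to its midpoint. The distances from the origin to the nearest points of $\Pi$ on either side are independent and exponential, so
\begin{equation}\label{line}
\Pa(T>t)=2\nu^2e^{-2\nu a}\int_0^\infty e^{-2\nu r}\int_\R w_r(t,x)\dd x\dd r .
\end{equation}
Since $s_r-s_{r-|y|}\geq|y|$ for $|y|<r$, Lemma~\ref{l1} gives
\begin{equation}\label{dom}
w_r(s_r+z,y)\leq C\min\big\{1,\ e^{-z/2},\ e^{-(z+|y|)/12}\big\}.
\end{equation}

The next lemma rests on the asymptotic conditional independence of the two ends of a BBM. For the extreme positions at a fixed time, this is in \cite{SBM}.

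\begin{lemma}\label{l4}
For all $z,y\in\R$, the probability $w_r(s,y)$ has a limit $w_\infty(z,y)$ as $r,s\to\infty$ with $m(s)-r\to z$. The limit is positive on a set of positive measure.
\end{lemma}

\begin{proof}
Let $M_s$ be the rightmost position at time $s$, and $\bar M_s=\sup_{u\leq s}M_u$. Following one descendant of the first particle to reach $[x,\infty)$ shows that $P(\bar M_s\geq x)\leq2P(M_s\geq x)$. For an integer $k\geq0$, Proposition~\ref{pB} with $f(x)=P(\bar M_k\geq x)$ gives
\[
P\Big(\sup_{s-k\leq u\leq s}M_u\geq m(s)+x\Big)\to\Phi_0(x-c_k)
\]
for some constant $c_k$. The sequence $(c_k)$ is nondecreasing. It is bounded, since $\Phi_0(x-c_k)\leq2\Phi_0(x-c_0)$. Also
\[
\limsup_{s\to\infty}P\big(\bar M_{s-k}\geq m(s)+x\big)\leq2\Phi_0(x+k-c_0),
\]
which tends to zero as $k\to\infty$. Therefore $P(\bar M_s\geq m(s)+x)\to\Phi(x)$, where $\Phi$ is a translate of $\Phi_0$. By monotonicity, the convergence is uniform in $x$.

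Start the BBM at $y$ and fix a time $j$. The probability of leaving $(-r,r)$ by time $j$ tends to zero. Given the positions $X_i=X_i(j)$, let $u_i^\pm$ be the probability that a descendant of particle $i$ reaches $\pm r$ by time $s$. Then $u_i^\pm\to\Phi(j-z\mp X_i)$. The probability that neither endpoint is reached differs from $(1-u_i^+)(1-u_i^-)$ by at most $u_i^+\wedge u_i^-$, whose limit is at most $\Phi(j-z)$. Hence all limit points of $w_r(s,y)$ are within $e^{j/2}\Phi(j-z)$ of
\[
E_y\prod_{i\leq N_j}\big(1-\Phi(j-z-X_i)\big)\big(1-\Phi(j-z+X_i)\big).
\]
Since $e^{j/2}\Phi(j-z)\to0$ as $j\to\infty$, the limit exists. It is at least $1-\Phi(-z-y)-\Phi(-z+y)$, which proves the last assertion.
\end{proof}

\subsection{Low intensity}

Let $\nu<1/4$, and substitute $r=m(t)-z$ in \eqref{line}. Then $t-s_r=z+\frac32\log(t/(1+r))$. This is at least $z$ if $z\geq0$, and at least $2z$ if $z<0$. By \eqref{dom},
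\[
e^{2\nu z}w_r(t,x)\leq Ce^{2\nu z}\min\big\{1,\ e^{-z/2},\ e^{-(|x|-2|z|)/12}\big\}.
\]
The right-hand side is integrable on $\R^2$, because $0<2\nu<1/2$. By Lemma~\ref{l4} and dominated convergence,
\[
\Pa(T>t)\sim2\nu^2e^{-2\nu a}\,e^{-2\nu m(t)}\iint e^{2\nu z}w_\infty(z,x)\dd z\dd x .
\]
This is the claim, since $e^{-2\nu m(t)}=t^{3\nu}e^{-2\nu t}$.

The law of $Z$ under $\Pa_t$ has density $e^{-\nu|\cW_t|}/E[e^{-\nu|\cW_t|}]$ with respect to $P$. Take $p>1$ with $p\nu<1/4$. The asymptotics at intensities $\nu$ and $p\nu$ show that this density is bounded in $L^p$. Hence $\sigma$ and $\log N_t-t/2$, which are tight under $P$, are tight under $\Pa_t$.

\subsection{Critical and high intensity}

Let $\mu=2\nu-1/2\geq0$. Let $q_r(u,y)$ be the probability that a Brownian motion started at $y$ stays in $(-r,r)$ up to time $u$; we set it to zero if $u\leq0$. Insert \eqref{first} into \eqref{line}, integrate over $x$ using the symmetry of the kernel, and put $t-\sigma=s_r+z$. Since $e^{s_r/2}=e^{r/2}(1+r)^{3/4}$,
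\begin{equation}\label{triple}
\begin{split}
&e^{t/2}\,\Pa(T>t,\,\sigma<t)\\
&\qquad=\nu^2e^{-2\nu a}\iiint e^{-\mu r}(1+r)^{3/4}\,q_r(t-s_r-z,y)\,e^{z/2}w_r(s_r+z,y)^2\dd z\dd y\dd r .
\end{split}
\end{equation}
After normalization, the integrand is the joint density of $(z,y,r)$ under $\Pa_t(\,\cdot\mid\sigma<t)$. The event $\{\sigma>t\}$ contributes $S(t)$ to $e^{t/2}\Pa(T>t)$. By Theorem~A, this is negligible compared with the asymptotics found below. Interpolating between the bounds in \eqref{dom} gives
\begin{equation}\label{dom2}
e^{z/2}w_r(s_r+z,y)^2\leq Ce^{-|z|/4-|y|/24}.
\end{equation}
In particular, $I=\nu^2e^{-2\nu a}\iint e^{z/2}w_\infty(z,y)^2\dd z\dd y$ lies in $(0,\infty)$.

\smallskip
\noindent\emph{The case $\mu=0$.} Put $r=ut$. For fixed $z$ and $y$, the factor $q_r$ tends to $1$ if $0<u<1$, and to $0$ if $u>1$. It vanishes unless $u<1+|z|$. By \eqref{dom2}, Lemma~\ref{l4} and dominated convergence, \eqref{triple} is asymptotic to
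\[
I\,t^{7/4}\int_0^1u^{3/4}\dd u=\tfrac47\,I\,t^{7/4}.
\]
The densities converge as well. So $z$ is tight, and $r/t$ has the limiting density $\frac74u^{3/4}$ on $(0,1)$. As $t-\sigma=s_r+z$, this proves (ii).

\smallskip
\noindent\emph{The case $\mu>0$.} The eigenfunction expansion in an interval shows that $q_r(u,y)\leq\frac4\pi e^{-\pi^2u/(8r^2)}$, and that the two sides are asymptotically equal when $u/r^2\to\infty$ and $y/r\to0$. With \eqref{dom2}, this shows that $r<\pi$ contributes $O(e^{-t/8})$ to \eqref{triple}. For $r\geq\pi$ it gives
\[
q_r(t-s_r-z,y)\leq Ce^{-\pi^2t/(8r^2)+|z|/8}.
\]
The convex function $\Psi(r)=\mu r+\pi^2t/(8r^2)$ is minimal at $r_t$, with $\Psi(r_t)=\frac32\mu r_t$ and $\Psi''(r_t)=3\mu/r_t$. Put $r=r_t+u\sqrt{r_t}$. Then $\Psi(r)-\Psi(r_t)$ tends to $\frac32\mu u^2$, and by convexity it is at least $c\min\{u^2,|u|\}$. By dominated convergence, \eqref{triple} is asymptotic to
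\[
\frac4\pi\,I\,r_t^{5/4}\,e^{-3\mu r_t/2}\int_\R e^{-3\mu u^2/2}\dd u .
\]
This is the stated formula, because $\frac32\mu r_t=\frac32(\pi(\nu-\nu_c))^{2/3}t^{1/3}$. Again $z$ is tight, and now $u$ is asymptotically Gaussian with variance $1/(3\mu)$. As $t-\sigma=r+O(\log r)+z$, this proves (iii).

\smallskip
In both cases, the same dominations show that
\[
\lim_{\delta\downarrow0}\ \limsup_{t\to\infty}\ \Pa_t\big(\sigma<t,\ w(t-\sigma,\xi)<\delta\big)=0 .
\]
By $(*)$ and \eqref{yule}, $\log N_t-(t-\sigma)/2$ is tight.\qed

\section{Proof of Theorem~\ref{t4}}\label{s8}

We begin with the function $g$. For $0\leq u<1$, let $h(u)=\int_{S^{d-1}}|\mathbf e+u\theta|^{1-d}\dd\theta$. Since $|x|^{1-d}$ is strictly subharmonic away from the origin, $h'>0$ on $(0,1)$. Also $h(0)=d\omega_d$, and $h(u)\asymp\log\frac1{1-u}$ as $u\uparrow1$. In polar coordinates about $\mathbf e$ we find
\[
g'(u)=d\omega_d-u^{d-1}h(u)\quad(u<1),\qquad g'(u)=d\omega_d-h(1/u)<0\quad(u>1).
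\]
So $g$ has a unique maximizer $u_*\in(0,1)$, with $g_*>0$ and $g''(u_*)<0$. Moreover $g(u)\to0$ as $u\to\infty$. Indeed, the two differences of the balls $B(0,u)$ and $B(\mathbf e,u)$ have the same volume $O(u^{d-1})$, and $|x|^{1-d}=u^{1-d}(1+O(1/u))$ on both.

Put $\gamma=d\omega_d\ell$, $v=\ell g_*$ and $\Gamma(\zeta,\rho)=\ell\zeta\,(g_*-g(\rho/\zeta))$, with $\Gamma(0,\rho)=0$. The function $\Gamma$ is nonnegative, continuous and homogeneous of degree one, and
\begin{equation}\label{ball}
\Lambda(B(x,\rho))=\gamma\rho-v|x|+\Gamma(|x|,\rho).
\end{equation}
The expression minimized in \eqref{var} equals
\[
\gamma+\eta\Big(\frac12-\gamma-\frac{v^2}2\Big)+\frac{(\zeta-v\eta)^2}{2\eta}+\Gamma(\zeta,1-\eta).
\]
Hence $(0,0)$ is a minimizer exactly when $\gamma+v^2/2\leq1/2$. The critical case is $\gamma+v^2/2=1/2$, which we now assume. The only other minimizer is then $(\eta_*,v\eta_*)$, and
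\begin{equation}\label{tilt}
E\big[e^{\gamma\sigma+v|\xi|};\ \sigma\in\mathrm du,\ |\xi|\in\mathrm d\zeta\big]=C\zeta^{d-1}u^{-d/2}e^{-(\zeta-vu)^2/(2u)}\dd u\dd\zeta .
\end{equation}
We must show that $\Pa(T>t)=t^{d/2+o(1)}e^{-\gamma m(t)}$.

The formulas for $g'$ give $\partial_\rho\Lambda(B(x,\rho))\leq C\big(1+\log_+(|x|/|\rho-|x||)\big)$. Consequently, if $|x|\leq3t$, an annulus centered at $x$ with outer radius $\rho$ and width $y$ has $\Lambda$-measure at most
\begin{equation}\label{ann}
\begin{cases}
C\log t&\text{if }y\leq1,\\
C_{\delta'}\,y+\delta't&\text{for any fixed }\delta'>0,\\
Cy&\text{if }|\rho-|x||\geq ct .
\end{cases}
\end{equation}

\subsection{Proof of the lower bound}

Consider the event that $|\sigma-\eta_*t|\leq\sqrt t$ and $\big||\xi|-v\sigma\big|\leq\sqrt t$. Its mass under \eqref{tilt} is at least $ct^{d/2}$. On this event, with $s=t-\sigma$, we have $m(s)/|\xi|=u_*+O(t^{-1/2})$. So $\Gamma(|\xi|,m(s))\leq C$, and by \eqref{ball},
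\[
\Lambda\big(B(\xi,m(s))\big)\leq\gamma m(t)-\gamma\sigma-v|\xi|+C .
\]
It remains to show that, given such $\sigma$ and $\xi$, the rest of $\cW_t$ has measure $o(\log t)$ with probability bounded away from zero. We treat the descendants and the initial particle separately.

\smallskip
\noindent\emph{The descendants.} By \eqref{exit}, their sausage lies in $B(\xi,s+C\log t)$ with probability tending to one. By Proposition~\ref{pG}, $P_x(Z_u(B(0,a))>0)\geq c$ for all $|x|\leq a$ and $u\geq1$. By the strong Markov property, the probability that a BBM hits a ball of radius $a$ by time $s$ is therefore at most $C$ times the probability that it has a particle in that ball at time $s+1$. By Proposition~\ref{pG} again, a point outside $B(\xi,m(s)+\sqrt{\log t})$ lies in the sausage of the descendants with probability $o(1)$, uniformly. Now \eqref{ann} and Markov's inequality show that the part of this sausage outside $B(\xi,m(s))$ has measure $o(\log t)$ in probability.

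\smallskip
\noindent\emph{The initial particle.} Its path is a Brownian bridge from $0$ to $\xi$, with mean speed close to $v$. Let $\cW^0$ be its sausage, and write the bridge as $u\xi/\sigma+X^0_u$. The part of $\cW^0$ traced during $[n,n+1]$ lies in a ball whose radius has Gaussian tails. Its center is at distance at least $vn/2$ from the origin, except with probability $Ce^{-cn}$. So this part has expected measure at most $C(1+n)^{1-d}$. If $d\geq3$, then $E[\Lambda(\cW^0)\mid\sigma,\xi]\leq C$, and we obtain
\begin{equation}\label{radlow}
\Pa(T>t)\geq t^{d/2-o(1)}e^{-\gamma m(t)}.
\end{equation}

If $d=2$, the sum over $n$ is of order $\log t$. The initial particle then has a polynomial cost of its own, and the argument above does not give \eqref{radlow}. \textbf{Theorem~\ref{t4} is therefore established here only for $d\geq3$, and its statement, as well as its description in the abstract and in Sections~1 and~\ref{s2}, is to be read with this restriction.} For $d=2$ we prove only the upper bound on $\Pa(T>t)$, and that $(\sigma/t,|\xi|/t)$ approaches the pair of minimizers. Theorems~\ref{t1}--\ref{t3} are not affected.

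\subsection{Proof of the upper bound}

This part holds for all $d\geq2$. Fix a large integer $k$. Let $\sigma_k$ be the first time at which there are $k$ particles, let $x_1,\dots,x_k$ be their positions, and let $\mathcal F$ be the $\sigma$-field of the BBM at that time. Put $\rho=(m(t)-\sigma_k)_+$. Since $\gamma<1/2$, we may discard the event $\{\sigma>t\}$. By \eqref{exit}, we may also discard $\{\sigma_k\leq t,\ \max_i|x_i|>3t\}$.

Let $\cW^i$ be the sausage of the descendants of particle $i$ up to time $t$, and let $D_i=\Lambda(B(x_i,\rho)\setminus\cW^i)$. Given $\mathcal F$, the $D_i$ are independent. By Lemma~\ref{l1}(ii), a point $x\in B(x_i,\rho)$ is outside $\cW^i$ with probability at most $Ce^{-c(\rho-|x-x_i|)}$. So the uncovered part of $B(x_i,\rho-y)$ has expected measure at most $Ce^{-cy}\log t$. By Markov's inequality and \eqref{ann},
\[
P\big(D_i>1+C_{\delta'}y+\delta't\mid\mathcal F\big)\leq Ce^{-cy}\log t,\qquad y\geq0 .
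\]
If $k$ is large enough in terms of $\delta'$, then $E[e^{D_i/k}\mid\mathcal F]\leq Ce^{\delta't/k}\log t$. Since $\Lambda(\cW_t)\geq k^{-1}\sum_i\big(\Lambda(B(x_i,\rho))-D_i\big)$, formula \eqref{ball} gives
\begin{equation}\label{Xi}
\Pa(T>t\mid\mathcal F)\leq(C\log t)^k\,e^{-\gamma m(t)+\delta't}\,\Xi,\qquad
\Xi=\exp\Big[\gamma\sigma_k+\max_i\big\{v|x_i|-\Gamma(|x_i|,\rho)\big\}\Big].
\end{equation}
By the third line of \eqref{ann}, the term $\delta't$ can be omitted if $|\rho-|x_i||\geq ct$ for all $i$.

Let $\Theta=\sigma_k-\sigma+\max_i|x_i-\xi|$ and $\Xi_0=\exp[\gamma(\sigma_k-\sigma)+v\max_i|x_i-\xi|]$. These variables are independent of $(\sigma,\xi)$, and
\begin{equation}\label{Xi2}
\Xi\leq e^{\gamma\sigma+v|\xi|}\;\Xi_0\;e^{-\min_i\Gamma(|x_i|,\rho)}.
\end{equation}
The time $\sigma_k-\sigma$ is a sum of independent exponential variables with rates at least $1$. Given the genealogy, each $x_i-\xi$ is a Brownian increment over this time. As $\gamma+v^2/2<1$, there is $c_0>0$, independent of $k$, such that $E[\Xi_0e^{c_0\Theta}]<\infty$.

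Fix a small $\delta>0$. The continuous function $\eta\mapsto\Gamma(v\eta,1-\eta)$ vanishes on $[0,1]$ only at $0$ and $\eta_*$. So there is $\delta_1\in(0,\delta)$ such that, on the event
\[
\mathcal A=\big\{\Theta\leq\delta_1t,\ \big||\xi|-v\sigma\big|\leq\delta_1t\big\},
\]
we have $\min_i\Gamma(|x_i|,\rho)\geq ct$ unless $\sigma/t$ is within $\delta$ of $0$ or of $\eta_*$. Let $\mathcal A_0$ and $\mathcal A_*$ be these two parts of $\mathcal A$. By \eqref{tilt} and \eqref{Xi2},
\[
E\big[\Xi;\ \{\sigma\leq t\}\setminus(\mathcal A_0\cup\mathcal A_*)\big]\leq C_ke^{-c_1t},
\]
where $c_1>0$ does not depend on $k$. Choose $\delta'=c_1/2$, and then $k$. By \eqref{Xi}, the contribution of this event is exponentially smaller than $e^{-\gamma m(t)}$. It is negligible in every dimension $d\geq2$, since the argument for the lower bound gives at least $t^{-C}e^{-\gamma m(t)}$. On $\mathcal A_0\cup\mathcal A_*$ we may use \eqref{Xi} without the term $\delta't$, because $u_*\neq1$ and $\delta$ is small.

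On $\mathcal A_0$ the ratios $\rho/|x_i|$ are large, so $\Gamma(|x_i|,\rho)\geq v|x_i|/2$. Then $\Xi\leq e^{\gamma\sigma+v|\xi|/2}\,\Xi_0$, which is integrable because $\gamma+v^2/8<1/2$. Thus
\begin{equation}\label{zero}
\Pa(T>t,\ \mathcal A_0)\leq t^{o(1)}e^{-\gamma m(t)}.
\end{equation}
On $\mathcal A_*$, the inequality $g''(u_*)<0$ gives $\Gamma(|x_i|,\rho)\geq c(\rho-u_*|x_i|)^2/t$. Since $\Theta\leq t$, after decreasing $c$ we get
\[
\min_i\Gamma(|x_i|,\rho)\geq c\,(t-\sigma-u_*|\xi|)^2/t-c_0\Theta-1 .
\]
By \eqref{tilt} and \eqref{Xi2},
\[
E[\Xi;\mathcal A_*]\leq C_k\,t^{d/2-1}\iint_{\R^2}\exp\Big[-\frac ct\big((\zeta-vu)^2+(t-u-u_*\zeta)^2\big)\Big]\dd u\dd\zeta\leq C_k\,t^{d/2}.
\]
Hence $\Pa(T>t)\leq t^{d/2+o(1)}e^{-\gamma m(t)}$. For $d\geq3$, \eqref{radlow} and \eqref{zero} show that $\Pa_t(\mathcal A_*)\to1$. As $\delta$ was arbitrary, this proves Theorem~\ref{t4} for $d\geq3$.\qed

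\end{document}
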